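# Effective Spin-1/2 Description of Anisotropic Dipolar Magnets to All Orders: Size-Independent Error Bounds and Induced Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a three-dimensional dipolar magnet with strong single-ion anisotropy has an effective spin-1/2 description to every order in $\epsilon$, the ratio of the low-energy couplings to the crystal-field gap $\Omega$. The Hamiltonian of order $n$ reproduces the low-lying levels with an error per ion of at most $\Omega(Cn^2\epsilon)^{n+1}$. A suitable order gives $\Omega e^{-c/\sqrt\epsilon}$. The same bound holds for the free energy, up to a thermally activated term. The constants are independent of the size, shape and dilution of the sample, although the dipolar interaction is not absolutely summable. We also bound the random-field energy induced by a transverse field on its own scale, the square root of the number of ions. For independently chosen occupations and Ising spins, all corrections up to this order together change its fluctuations by a relative amount $O(\epsilon)$, at every system size.

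## I. INTRODUCTION

Much of the theory of magnetic insulators is carried out in a truncated Hilbert space. When the crystal field isolates a doublet on each ion, one discards the other levels and works with an effective spin-1/2. In a macroscopic sample this step needs justification, since the total interaction energy far exceeds the crystal-field gap.

The diluted dipolar magnet LiHo$_x$Y$_{1-x}$F$_4$ is a demanding test. A field $B_x$ transverse to the Ising axis suppresses the divergence of its nonlinear susceptibility [1]. This has been attributed to longitudinal random fields, which $B_x$ generates through the off-diagonal dipolar couplings [2,3]. Schechter and Laflorencie [2] obtained these fields by second-order perturbation theory in a spin-$S$ model. Tabei, Vernay and Gingras [4], using the projection method of Ref. [5], showed that a spin-1/2 Hamiltonian gives the same droplet reversal energy to lowest order. They supported this with exact diagonalizations of small clusters, but did not bound the neglected terms.

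The next order has been computed by Chin and Eastham [6] and by Dollberg and Schechter [7]. The latter found that it accounts for an appreciable reduction of the critical temperature of LiHoF$_4$. These calculations also come without an error bound.

Rigorous bounds exist for shorter-ranged forces. Building on Ref. [8], Bravyi, DiVincenzo and Loss [9] proved that the order-$n$ Schrieffer–Wolff Hamiltonian gives the ground-state energy of $N$ spins to within $c_nN\epsilon^{n+1}$, on interaction graphs of bounded degree. Harley and Christandl [10] have treated quasi-local interactions and Gibbs states. Optimal truncation of related series underlies the theory of prethermalization [11], which has been extended to summable power laws [12].

All these theorems require the total coupling of one ion, $\sum_j|V_{ij}|$, to be bounded. For dipoles in three dimensions it grows as $\ln N$. The local field really is this large in suitable Ising configurations, so in a large sample it can close the crystal-field gap on some ions. To our knowledge, no size-independent error bound has been available for this case.

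Here we obtain such a bound at every order. We then show that the random-field formula of Ref. [4] survives the higher orders with a relative error that does not grow with $N$. The main tool is an estimate for connected dipolar clusters that uses the angular cancellations of the interaction in place of its absolute value.

Section II defines the model. Section III constructs the effective Hamiltonian and states the main theorem, which is proved in Section IV. Section V treats the random fields, and Section VI concludes.

## II. ANISOTROPIC SPIN HAMILTONIAN

Consider $N$ ions at arbitrary positions in $\mathbb R^3$, any two at least a distance $a$ apart. This covers every dilution pattern of a crystal and every sample shape. Each ion has spin $S\ge1$ and $q=2S+1$ levels. The Hamiltonian is

$$
\mathcal H=\sum_i h_i-\frac12\sum_{i\ne j}\sum_{\mu\nu}V^{\mu\nu}_{ij}S_i^\mu S_j^\nu , \tag{1}
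$$

$$
V^{\mu\nu}_{ij}=\frac{2V}{S^2}\,g_{\mu\nu}\,u^{\mu\nu}(i,j),\qquad
u^{\mu\nu}(i,j)=a^3\,\frac{3r^\mu r^\nu-\delta_{\mu\nu}r^2}{2r^5}. \tag{2}
$$

Here $\mathbf r=\mathbf r_i-\mathbf r_j$, and $V>0$ sets the dipolar scale. The real numbers $g_{\mu\nu}=g_{\nu\mu}$, with $|g_{\mu\nu}|\le1$, select components of the dipolar tensor. We have $|u^{\mu\nu}(i,j)|\le w(i,j)\equiv(a/r)^3\le1$, and we set $u^{\mu\nu}(i,i)=w(i,i)=0$.

The single-ion term $h$ contains the crystal field and the applied field. It is the same on all ions and otherwise arbitrary. We place its two lowest levels at $\pm\Delta/2$ and call the energy of the next level $\Omega$. The small parameter is

$$
\epsilon=(V+\Delta)/\Omega .
$$

Let $P_i$ project on the doublet of ion $i$, and put $Q_i=1-P_i$ and $P=\prod_iP_i$. The operator $\mathcal N=\sum_iQ_i$ counts the excited ions.

The toy model of Refs. [2,4] is the special case

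$$
h=-D(S^z)^2-B_xS^x+\text{const},\qquad g_{zz}=g_{zx}=g_{xz}=1, \tag{3}
$$

with the other $g_{\mu\nu}$ zero. At small field, $\Omega\approx\Omega_0=(2S-1)D$ and $\Delta=O(|B_x|^{2S}/D^{2S-1})$.

The effective Hamiltonian of Ref. [4] is $P\mathcal HP$. It follows from the replacements $S^z\to C_{zz}\sigma^z$ and $S^x\to C_{xx}\sigma^x+C_{x0}$, with $C_{zz}\approx S$ and $C_{x0}\approx SB_x/\Omega_0$. In this Hamiltonian, reversing an Ising configuration $s$ costs

$$
\delta E_1(s)=2C_{zz}C_{x0}\sum_{i\ne j}V^{zx}_{ij}s_i . \tag{4}
$$

This is the random-field energy whose accuracy we examine in Section V.

## III. EFFECTIVE SPIN-1/2 DESCRIPTION

Write $\mathcal H=H_0+W$, with

$$
H_0=\sum_iQ_ih_iQ_i\ge\Omega\mathcal N,\qquad W=\sum_bu_bo_b .
$$

The sum runs over *bonds* $b$ of ten types.

- A bond of type $\mu\nu$ joins an ordered pair $i\ne j$. It has weight $u_b=u^{\mu\nu}(i,j)$ and operator $o_b=-Vg_{\mu\nu}S_i^\mu S_j^\nu/S^2$.
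- A bond of type $0$ is a loop at a site $i$, with $u_b=1$ and $o_b=P_ih_iP_i$.

In both cases $\|o_b\|\le\epsilon\Omega$.

A *word* $\mathbf b=(b_1,\dots,b_m)$ has weight $u_{\mathbf b}=\prod_lu_{b_l}$. Its *support* $X$ is the set of sites it touches. A *cluster term* $A$ of order $m$ assigns to each word of length $m$ an operator $A(\mathbf b)$ on its support, subject to two conditions. First, $A(\mathbf b)=0$ unless the bonds form a connected graph. Second, a one-to-one relabeling of the sites merely moves $A(\mathbf b)$ to the new sites. We write

$$
\hat A=\sum_{\mathbf b}u_{\mathbf b}A(\mathbf b),\qquad |A|=\max_{\mathbf b}\|A(\mathbf b)\| .
$$

Cluster terms are commuted by concatenating words: $[A,A'](\mathbf b\mathbf b')=[A(\mathbf b),A'(\mathbf b')]$. The result is a cluster term, because operators with disjoint supports commute. It sums to $[\hat A,\hat A']$ and obeys $|[A,A']|\le2|A||A'|$.

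As in the local Schrieffer–Wolff method [8,9], we separate blocks on the support of each word. Put $P_X=\prod_{i\in X}P_i$ and $Q_X=1-P_X$. Let $R_X$ be the inverse of $\sum_{i\in X}Q_ih_iQ_i$ on the range of $Q_X$, and zero on the range of $P_X$. Define, word by word,

$$
\mathcal DA=P_XAP_X+Q_XAQ_X,\qquad \mathcal IA=R_XAP_X-P_XAR_X .
$$

Then

$$
[H_0,\mathcal IA]=A-\mathcal DA,\qquad |\mathcal DA|\le|A|,\qquad |\mathcal IA|\le|A|/\Omega .
$$

We use a Lie-transform recursion of Deprit's type [13]. Start from $Y_1(b)=o_b$ and set

$$
\begin{aligned}
Y_m&=\frac1{m-1}\sum_{l=1}^{m-1}[G_l,Y_{m-l}]\quad(m\ge2),\\
M_m&=Y_m+\sum_{l=1}^{m-1}[G_l,Z_{m-l}],\\
Z_m&=\frac1m\,\mathcal DM_m,\qquad G_m=\mathcal IM_m .
\end{aligned} \tag{5}
$$

The $G_m$ are anti-Hermitian, and the other terms are Hermitian.

By induction, $|Y_m|$, $|M_m|$, $|Z_m|$ and $\Omega|G_m|$ are at most $t_m$, where

$$
t_1=\epsilon\Omega,\qquad t_m=\frac4\Omega\sum_{l=1}^{m-1}t_lt_{m-l}.
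$$

This is the Catalan recursion, so

$$
t_m\le\Omega(16\epsilon)^m. \tag{6}
$$

The effective Hamiltonian of order $n$ is

$$
H^{(n)}=\sum_{m=1}^nP\hat Z_mP, \tag{7}
$$

acting on the $2^N$-dimensional range of $P$. Each of its terms couples at most $n+1$ effective spins, and is obtained from a matrix calculation on those ions alone.

Since $\hat G_1P=H_0^{-1}(1-P)WP$ and $\hat Z_1$ commutes with $P$, the first two orders are

$$
H^{(1)}=P\mathcal HP,\qquad H^{(2)}=H^{(1)}-PWH_0^{-1}(1-P)WP. \tag{8}
$$

The first is the Hamiltonian of Ref. [4]. The second is the usual second-order Hamiltonian [6,7], with $\Delta$ counted as part of the perturbation.

Let $E_0\le E_1\le\cdots$ be the levels of $\mathcal H$, and $F$ its free energy at temperature $T$. Let $E^{(n)}_j$ and $F^{(n)}$ be the same quantities for $H^{(n)}$.

**Theorem 1.** *There is a constant $C_0$, depending only on $S$, with the following property. Suppose $C_0n^2\epsilon\le1$, and put*

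$$
\eta_n=\Omega\,(C_0n^2\epsilon)^{n+1}.
$$

*Then, for every $N$, every arrangement of the ions, every $0\le j<2^N$ and every $T>0$,*

$$
\min\{E^{(n)}_j,\;E^{(n)}_0+\Omega/2\}-N\eta_n\;\le\;E_j\;\le\;E^{(n)}_j+N\eta_n, \tag{9}
$$

$$
-\eta_n-T\ln\!\big(1+qe^{-\Omega/2T}\big)\;\le\;\frac{F-F^{(n)}}N\;\le\;\eta_n. \tag{10}
$$

For $n=1$, the theorem shows that the projection of Ref. [4] is accurate to $O(\epsilon^2\Omega)$ per ion in the thermodynamic limit. For $n=2$ the error is $O(\epsilon^3\Omega)$. For small $\epsilon$, the choice $n=\lfloor(eC_0\epsilon)^{-1/2}\rfloor$ gives

$$
\eta_n\le\Omega\exp\!\big[-(eC_0\epsilon)^{-1/2}\big]. \tag{11}
$$

No assumption is made about the phase of the magnet or about a many-body gap.

Equation (9) also controls the gap $E_1-E_0$ studied numerically in Refs. [2,4]. Provided the effective gap is at most $\Omega/2$, the two gaps differ by at most $2N\eta_n$. With Eq. (11), this difference is smaller than every power of $\epsilon$ for samples whose size is any fixed power of $1/\epsilon$.

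## IV. ERROR BOUNDS

Below, $C$ denotes constants depending at most on $S$. We write $\|f\|_p$ for the $\ell^p$ norm of a function on the sites, and $p'=p/(p-1)$.

### A. Dipolar graph sums

**Lemma 1.** *There is an absolute constant $\kappa\ge27$ such that each kernel $u=u^{\mu\nu}$ satisfies $\|uf\|_p\le\kappa\max(p,p')\|f\|_p$ for $1<p<\infty$.*

*Proof.* Let $\mathcal K$ be principal-value convolution on $\mathbb R^3$ with $(3r^\mu r^\nu-\delta_{\mu\nu}r^2)/r^5$. This kernel is smooth away from the origin, homogeneous of degree $-3$, and has zero spherical mean. For such kernels the Calderón–Zygmund theorem [14] bounds the norm on $L^p(\mathbb R^3)$ by $C\max(p,p')$.

Following Onsager's smearing idea [15], surround each ion by a ball $\mathcal B_i$ of radius $a/3$ and volume $|\mathcal B|$. Put $\tilde f=\sum_jf_j1_{\mathcal B_j}$.

The kernel is harmonic away from the origin. For $i\ne j$, the average of $\mathcal K1_{\mathcal B_j}$ over $\mathcal B_i$ is therefore $|\mathcal B|$ times the kernel at $\mathbf r_i-\mathbf r_j$. For $i=j$ the average is a rotation-invariant traceless tensor, and so vanishes.

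Hence $(uf)_i$ equals $a^3/(2|\mathcal B|)$ times the average of $\mathcal K\tilde f$ over $\mathcal B_i$. Jensen's inequality gives

$$
\|uf\|_p\le C|\mathcal B|^{-1/p}\|\mathcal K\tilde f\|_{L^p}.
$$

Since $\|\tilde f\|_{L^p}=|\mathcal B|^{1/p}\|f\|_p$, the lemma follows. ∎

Let $\Gamma$ be a connected graph with $k$ vertices and no loops; multiple edges are allowed. Each edge carries one of the kernels $u^{\mu\nu}$. For a placement $\mathbf i=(i_v)$ of the vertices on sites, let $u_\Gamma(\mathbf i)$ be the product of the edge kernels.

**Lemma 2.** *Suppose $\Gamma$ has at most $y$ edges, $1\le p_v\le y$, and $\sum_v1/p_v=1$. Then, summing over all placements,*

$$
\Big|\sum_{\mathbf i}u_\Gamma(\mathbf i)\prod_vf_v(i_v)\Big|\le(\kappa y)^{k-1}\prod_v\|f_v\|_{p_v}. \tag{12}
$$

*Proof.* We use induction on $k$; the case $k=1$ is immediate. A bridge is an edge whose removal disconnects the graph.

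*No bridge.* Let there be $m\ge2$ edges, and put $\tau=m/(m-1)$. For each edge $e$, choose a spanning tree $T_e$ that omits it. Every edge lies in at most $m-1$ of these trees, and $w\le1$. Hence

$$
|u_\Gamma|\le\prod_e\Big(\prod_{e'\in T_e}w_{e'}^\tau\Big)^{1/m}\le\frac1m\sum_e\prod_{e'\in T_e}w_{e'}^\tau .
$$

At most $27(r/a)^3$ ions lie within a distance $r\ge a$ of a given ion. Integration by parts then gives

$$
\sum_jw(i,j)^\tau\le\frac{27\tau}{\tau-1}=27m .
$$

Summing successively over leaves, each tree weight has one-vertex marginals at most $(27m)^{k-1}$. Hölder's inequality with respect to that weight proves Eq. (12).

*A bridge.* Let it separate $\Gamma_1$ from $\Gamma_2$, with $k_1$ and $k_2$ vertices. Define $1/p=\sum_{v\in\Gamma_1}1/p_v$, so that $\max(p,p')\le y$.

The sum has the form $\sum_{ij}g_1(i)u(i,j)g_2(j)$, where $g_1$ and $g_2$ are the sums over the two parts with the ends of the bridge held fixed. By Lemma 1 it is at most $\kappa y\|g_1\|_p\|g_2\|_{p'}$.

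To bound $\|g_1\|_p$, pair $g_1$ with a test function in $\ell^{p'}$ and absorb that function into $f_v$ at the end of the bridge. The reciprocal exponents on $\Gamma_1$ then sum to one, and induction gives

$$
\|g_1\|_p\le(\kappa y)^{k_1-1}\prod_{v\in\Gamma_1}\|f_v\|_{p_v}.
$$

The same argument applies to $g_2$. Multiplying the bounds completes the proof. ∎

### B. Operator bounds

Part (a) of the next lemma says that cluster terms are extensive. Part (b) says that terms acting only on excited ions are controlled by the number of excitations, apart from an exponentially small remainder.

**Lemma 3.** *There is a constant $c_0$, depending only on $S$, such that every Hermitian cluster term $A$ of order $m$ has the following properties.*

*(a)* $\|\hat A\|\le(c_0m^2)^m|A|\,N$.

*(b) If $A(\mathbf b)=Q_XA(\mathbf b)Q_X$ for every word, then for all $y\ge2(m+1)$,*

$$
\pm\hat A\le(c_0my)^m|A|\,\big(\mathcal N+Ne^{-y}\big).
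$$

*Proof.* For part (a), set $y=2(m+1)$. In both parts we bound $|\langle\psi|\hat A|\psi\rangle|$ for a unit vector $\psi$.

*Step 1: reduction to products.* A connected word is specified by three things: its $m$ bond types, a partition of its $2m$ endpoints into $k\le m+1$ vertices, and an injective placement of those vertices. Fix the types and the partition. Erasing the loops, which have weight one, leaves a graph $\Gamma$ as in Lemma 2.

Expand $A(\mathbf b)$ in products of matrix units $|\alpha_v\rangle\langle\beta_v|$ in the eigenbasis of $h$. There are at most $q^{2k}$ products. Their coefficients are independent of the placement and have modulus at most $|A|$.

In case (b), every nonzero product has a vertex with $\alpha_v$ excited and a vertex with $\beta_v$ excited. Mark one of each; the two may coincide. In case (a), mark nothing.

At each unmarked vertex, split the matrix unit into its real and imaginary Hermitian parts. These have norm at most one and come from a fixed list of at most $2q^2$ matrices. At the cost of a factor $2^k$, it remains to estimate

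$$
L=\sum_{\mathbf i\ \mathrm{injective}}u_\Gamma(\mathbf i)\prod_ve_v(i_v),
$$

where $e_v$ is Hermitian at every unmarked vertex.

*Step 2: removal of the constraint.* Introduce $\chi=2q^2+2$ colors, one for each matrix on the list and one for each possible marked vertex. Color the sites independently and uniformly.

Independently of this, give each site a number $z_i=2e^{\mathrm i\theta_i}$, where the $\theta_i$ are independent with density $(1+\cos\theta)/2\pi$. Then

$$
\mathbb Ez_i=1,\qquad \mathbb Ez_i^r=0\quad(r\ge2).
$$

Averages of this kind are used in Ref. [16] to extract the multi-affine part of a polynomial.

Put $\tilde e_v(i)=\chi z_ie_v(i)$ if site $i$ has the color belonging to $v$, and $\tilde e_v(i)=0$ otherwise. Then

$$
L=\mathbb E\sum_{\text{all }\mathbf i}u_\Gamma(\mathbf i)\prod_v\tilde e_v(i_v), \tag{13}
$$

because a placement that uses a site more than once averages to zero.

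*Step 3: one realization.* Fix the colors and the $z_i$. Each site now carries only one matrix. The unmarked matrices are therefore simultaneously diagonalizable, and they commute with the marked ones.

Let $\nu$ be the sum of $\langle Q_i\rangle$ over the sites with a marked color, so that $\nu\le\langle\mathcal N\rangle$. Our final bound will be affine in $\nu$. We may thus decompose $\psi$ into joint eigenvectors of the unmarked matrices and treat each separately. The unmarked factors then become numbers of modulus at most $2\chi$.

With no marks, Lemma 2 with all $p_v=k$ gives the bound $(2\chi)^k(\kappa y)^{k-1}N$.

In case (b), give each unmarked vertex the exponent $y$. Suppose first that there is one marked vertex. Its function is $f(i)=\langle\psi|\tilde e_v(i)|\psi\rangle$, with $|f(i)|\le2\chi\langle Q_i\rangle$. For $1/p=1-(k-1)/y$, this gives $\|f\|_p\le2\chi\nu^{1/p}$.

With two marked vertices, the expectation contains the inner product of

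$$
\xi(i)=\tilde e_v(i)^\dagger\psi\qquad\text{and}\qquad \xi'(j)=\tilde e_{v'}(j)\psi .
$$

Here $v$ has $\alpha_v$ excited and $v'$ has $\beta_{v'}$ excited. The norms of these vectors are at most $2\chi\langle Q_i\rangle^{1/2}$ and $2\chi\langle Q_j\rangle^{1/2}$.

We use the Gaussian averaging of Marcinkiewicz and Zygmund [14]. For a standard complex Gaussian vector $\gamma$,

$$
\langle\xi(i)|\xi'(j)\rangle=\mathbb E_\gamma\,\langle\xi(i)|\gamma\rangle\langle\gamma|\xi'(j)\rangle .
$$

Apply Lemma 2 to the two scalar functions on the right, with $2/p=1-(k-2)/y$. Since $2\le p\le4$, we have $\mathbb E_\gamma|\langle\gamma|\xi\rangle|^p\le2\|\xi\|^p$. The mean product of the two $\ell^p$ norms is therefore at most $2(2\chi)^2\nu^{2/p}$.

If $r$ is the number of unmarked vertices, both cases give the bound

$$
2(2\chi)^k(\kappa y)^{k-1}N^{r/y}\nu^{1-r/y}.
$$

Considering $\nu\ge Ne^{-y}$ and $\nu<Ne^{-y}$ separately shows that

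$$
N^{r/y}\nu^{1-r/y}\le e^r(\nu+Ne^{-y}).
$$

*Step 4: counting.* There are $10^m$ choices of types. The number of partitions into $k$ vertices is at most $k^{2m}/k!\le e^k(m+1)^{2m-k}$. Since $y\ge m+1\ge k$,

$$
10^m\sum_{k=1}^{m+1}C^k(m+1)^{2m-k}y^{k-1}\le(C'my)^m. \tag{14}
$$

This proves both parts. ∎

### C. Proof of Theorem 1

We take $C_0=320c_0$.

*The unitary transformation.* For $0\le\lambda\le1$, define

$$
G=\sum_{m\le n}\lambda^{m-1}\hat G_m,\qquad
Y=\sum_{m\le n}\lambda^{m-1}\hat Y_m,\qquad
K=H_0+\sum_{m\le n}\lambda^m\hat Z_m .
$$

Let $U(\lambda)$ be the unitary solution of $dU/d\lambda=GU$ with $U(0)=1$.

Equation (5) implies $mZ_m=M_m+[G_m,H_0]$. Together with the recursion for $Y_m$, this gives

$$
\frac d{d\lambda}(U^\dagger YU)=-U^\dagger\Big({\sum}'\lambda^{l+l'-2}[\hat G_l,\hat Y_{l'}]\Big)U,
$$

$$
\frac d{d\lambda}(U^\dagger KU)=U^\dagger\Big(Y-{\sum}'\lambda^{l+l'-1}[\hat G_l,\hat Z_{l'}]\Big)U .
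$$

The primed sums run over $l,l'\le n$ with $l+l'>n$. At $\lambda=0$ we have $U^\dagger YU=W$ and $U^\dagger KU=H_0$.

Integrate the first equation, insert it into the second, and integrate again. From now on $U$ and $K$ are taken at $\lambda=1$. Lemma 3(a) and Eq. (6) give

$$
\|U\mathcal HU^\dagger-K\|\le N\sum_{m=n+1}^{2n}(c_0m^2)^mt_m
\le2N\Omega(64c_0n^2\epsilon)^{n+1}\le\tfrac12N\eta_n. \tag{15}
$$

Each $Z_m(\mathbf b)$ commutes with $P$. Hence $K$ preserves the range of $P$, where it equals $H^{(n)}$. The min–max principle now gives the upper bound in Eq. (9), and that in turn gives the upper bound in Eq. (10).

*The excited ions.* We must still show that states with excited ions cannot lie much lower. Fix one state $|{\uparrow}\rangle$ of the doublet. Extend an operator $O$ on the doublet to the whole ion by

$$
\Phi_i(O)=O\oplus\langle{\uparrow}|O|{\uparrow}\rangle Q_i,
$$

and let $\Phi=\bigotimes_i\Phi_i$.

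The operator $\Phi(H^{(n)})$ is block diagonal with respect to the set $J$ of excited ions. In block $J$ it is $H^{(n)}$ compressed to states with the spins in $J$ fixed at $\uparrow$, tensored with the identity on their excited levels. The map $\Phi$ does not increase norms, and it preserves supports because $\Phi_i(1)=1$.

Consider the cluster terms

$$
A_m(\mathbf b)=Z_m(\mathbf b)-\Phi\big(P_XZ_m(\mathbf b)P_X\big).
$$

They commute with $P_X$, vanish on its range, and satisfy $|A_m|\le2t_m$. Apply Lemma 3(b) with

$$
y=\frac1{80c_0n\epsilon}\ge2(n+1).
$$

Since $2\sum_{m\ge1}(16c_0ny\epsilon)^m=\tfrac12$, we obtain

$$
\sum_{m\le n}\hat A_m\ge-\frac\Omega2\big(\mathcal N+Ne^{-y}\big).
$$

Moreover, $e^{-y}\le[(n+1)/y]^{n+1}\le\eta_n/\Omega$. Combining these bounds with $H_0\ge\Omega\mathcal N$ and Eq. (15) yields

$$
U\mathcal HU^\dagger\ \ge\ \Phi(H^{(n)})+\frac\Omega2\,\mathcal N-N\eta_n. \tag{16}
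$$

Apart from the constant $-N\eta_n$, the block $J=\emptyset$ on the right is $H^{(n)}$. Every other block is bounded below by $E_0^{(n)}+\Omega/2$. This proves the lower bound in Eq. (9).

By eigenvalue interlacing, a compression of $H^{(n)}$ has partition function at most $e^{-F^{(n)}/T}$. Summing over the blocks gives

$$
e^{-F/T}\le e^{N\eta_n/T}\,e^{-F^{(n)}/T}\big(1+qe^{-\Omega/2T}\big)^N,
$$

which is the lower bound in Eq. (10). ∎

## V. INDUCED RANDOM FIELDS

The random-field energy in Eq. (4) is typically of order $\sqrt N$. An error bound proportional to $N$ does not show that it remains the leading such energy in a large sample. We now bound the corrections on the $\sqrt N$ scale, for the model in Eq. (3).

Take any finite set of available sites with separation at least $a$. Let the variables $s_i\in\{0,+1,-1\}$ be independent, with arbitrary distributions, where $0$ denotes a vacancy. This includes a diluted ferromagnetic domain, any prescribed Ising pattern with random dilution, and random Ising spins on a fixed sample.

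Put $N=\sum_is_i^2$. Let $|s\rangle$ be the Ising product state on the occupied sites, and define

$$
\delta E_n(s)=\langle-s|H^{(n)}|{-s}\rangle-\langle s|H^{(n)}|s\rangle .
$$

For $n=1$ this is Eq. (4). By Eq. (15), it lies within $N\eta_n$ of the exact difference of the microscopic energies of the dressed states $U^\dagger|{-s}\rangle$ and $U^\dagger|s\rangle$.

**Theorem 2.** *There is a constant $C_1$, depending only on $S$, such that if $B_x^2\le VD$ and $C_1n^2V/D\le1$, then*

$$
\sqrt{\operatorname{Var}(\delta E_n-\delta E_1)}\ \le\ C_1|B_x|\Big(\frac VD\Big)^2\sqrt{\mathbb EN}. \tag{17}
$$

*Proof.* The hypotheses make $|B_x|/D$ small. They also give $\Omega\asymp D$, $\Delta\le CV$ and $\epsilon\le CV/D$.

*Extracting a factor $B_x$.* Let $\mathcal T(B_x)$ be the direct rotation [9] from the zero-field doublet to the doublet in the field. It is analytic at small field, and $\|\mathcal T-1\|\le C|B_x|/D$.

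The states $\mathcal T|{\pm S}\rangle$ are the Ising states of Ref. [4]. Indeed, $\mathcal T$ is real and commutes with the $\pi$ rotation about $x$, so their sum and difference are the two lowest eigenstates of $h$.

Conjugate every ion by $\mathcal T$, which makes $P_i$ independent of the field. Time reversal exchanges $B_x$ with $-B_x$ and $s$ with $-s$, and it respects the recursion (5). Hence

$$
\langle-s|Z_m(\mathbf b;B_x)|{-s}\rangle=\langle s|Z_m(\mathbf b;-B_x)|s\rangle .
$$

We next compare the ingredients of the recursion at $B_x$ and $-B_x$.

- Each dipolar bond operator changes by at most $CV|B_x|/D$.
- The loop operator obeys the same bound. For $S=1$ it is even in $B_x$, as a $\pi$ rotation about $z$ shows. For $S>1$, its norm is at most $C|B_x|^3/D^2\le CV|B_x|/D$.
- Each $R_X$ changes by at most $C|B_x|/D^2$. On the subspace with $j\ge1$ excited ions in $X$, the operator being inverted is at least $j\Omega$ and changes by at most $Cj|B_x|$. The resolvent identity then gives the claim.

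Now $Z_m$ is a sum of nested commutators, each containing $m$ bond operators and $m-1$ maps $\mathcal I$. The number $t_m$ bounds the sum of their norm estimates. Replacing one factor at a time gives

$$
\|Z_m(\mathbf b;B_x)-Z_m(\mathbf b;-B_x)\|\le Cm\,\frac{|B_x|}D\,t_m. \tag{18}
$$

*Bounding the variance.* Group the words as in Lemma 3, and also fix the signs $\sigma_v=\pm1$ at the vertices. The order-$m$ part of $\delta E_n$ is then a linear combination of the sums

$$
I(s)=\sum_{\mathbf i\ \mathrm{injective}}u_\Gamma(\mathbf i)\prod_v1[s_{i_v}=\sigma_v].
$$

The coefficients are deterministic and bounded by Eq. (18).

Let $I^{(i)}$ be the value of $I$ with site $i$ vacated. It does not depend on $s_i$, so the Efron–Stein inequality [17] gives

$$
\operatorname{Var}I\le\mathbb E\sum_i\big(I-I^{(i)}\big)^2 .
$$

We have $I-I^{(i)}=\sum_vg_v(i)$, where $g_v(i)$ is the part of the sum with $i_v=i$.

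Pair $g_v$ with a test function in $\ell^2$, and remove the injectivity constraint with the variables $z_i$ of Eq. (13). Each indicator has $\ell^{2k}$ norm at most $N^{1/2k}$. Absorbing the test function at the vertex $v$, Lemma 2 with $y=2(m+1)$ gives, for every $s$,

$$
\|g_v\|_2\le2^k(\kappa y)^{k-1}\sqrt N .
$$

Sum over the $k$ vertices, the $2^k$ sign choices, and the graphs, using Eq. (14). With Eqs. (6) and (18), the order-$m$ part has standard deviation at most

$$
|B_x|\,(Cm^2V/D)^m\sqrt{\mathbb EN}.
$$

Choose $C_1$ large enough that $Cn^2V/D\le\frac12$. Then

$$
\sum_{m=2}^n(Cm^2V/D)^m\le(CV/D)^2\sum_{m\ge2}m^42^{2-m}.
$$

The last series converges, and Eq. (17) follows. ∎

To compare Eq. (17) with the leading term, occupy lattice sites independently with probability $0<x<1$. Take the Ising spins either all equal or independently $\pm1$ with equal probability. Expanding Eq. (4) in the centered independent variables and keeping only the orthogonal two-site terms gives

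$$
\operatorname{Var}\delta E_1\ge4(C_{zz}C_{x0})^2x^2(1-x)^2\sum_{i\ne j}(V^{zx}_{ij})^2,
$$

where the sum runs over the available sites.

For a bulk sample of the LiHoF$_4$ lattice, this sum is at least a constant times $V^2$ times the number of sites. At fixed $x$, the standard deviation of $\delta E_1$ is therefore at least a constant times $|B_x|(V/D)\sqrt{\mathbb EN}$. Thus all the corrections up to order $n\sim\sqrt{D/V}$ together have relative size $O(V/D)$, whatever the size of the sample.

The first correction is easily written down. Put $\phi_j^\mu=\sum_iV_{ij}^{z\mu}s_i$. To first order in the field,

$$
\mathcal T|S\rangle=|S\rangle+\frac{B_x}{\Omega_0}\sqrt{\frac S2}\,|S-1\rangle .
$$

The matrix element of $W$ that lifts ion $j$ from $\mathcal T|s_jS\rangle$ to $\mathcal T|s_j(S-1)\rangle$, leaving the other ions unchanged, is then

$$
-S\sqrt{\frac S2}\,\Big(\phi_j^x-\frac{B_x}{\Omega_0}s_j\phi_j^z\Big)+O(B_x^2).
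$$

All other matrix elements leading out of the doublets are $O(B_x)$. In this basis, $H_0$ has only off-diagonal corrections at first order in $B_x$. Since $\delta E_2$ is odd in the field, Eq. (8) gives, for a fixed sample,

$$
\delta E_2(s)=\frac{2S^2B_x}{\Omega_0}\sum_{j\ \mathrm{occupied}}\phi_j^x\Big(1-\frac{S\,s_j\phi_j^z}{\Omega_0}\Big)+O(B_x^3). \tag{19}
$$

The first term is the result of Refs. [2,4]. The second arises because the longitudinal dipolar field shifts the local excitation gap to $\Omega_0+Ss_j\phi_j^z$.

## VI. CONCLUSION

The lowest-order agreement found in Ref. [4] is the first step of an expansion that is controlled at every order, for true three-dimensional dipolar couplings and in the thermodynamic limit. A spin-1/2 Hamiltonian reproduces the low-lying spectrum and the low-temperature free energy with a stretched-exponentially small error per ion. Within this expansion, the projected random field gives the leading fluctuations of the reversal energy at every system size.

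The proof of Theorem 1 does not need the low-energy space of an ion to be two-dimensional, nor the loop operator to commute with $P_i$. It therefore also covers the sixteen electronuclear states of Ho$^{3+}$. One includes the hyperfine term in the loop operator, adds its norm to $\Delta$, and lets the constants depend on the enlarged $q$.

The results have three limits. First, the constants have not been optimized, so the theorems do not give numerical error bars at the parameters of LiHoF$_4$. Second, we have not shown that the power $\epsilon^{-1/2}$ in Eq. (11) is the best possible. Third, Theorem 2 concerns independently chosen Ising spins. It does not cover a spin-glass ground state selected by the disorder, and it does not decide whether the induced fields destroy spin-glass order. Theorem 1 has no such restriction on the state.
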